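\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}_{(\emptyset,0)}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
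\DeclareMathOperator{\Char}{char}

\begin{document}

\title[On the integral BDP divisibility]{On the integral BDP divisibility for non-ordinary modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight two that is non-ordinary at $p$, and let $K$ be an imaginary quadratic field in which $p$ and the primes dividing the level split. Lei--Zhao proved that the Kobayashi--Ota divisibility in the Bertolini--Darmon--Prasanna main conjecture holds without inverting $p$. We give a short proof of their theorem, which also removes its hypothesis on the valuation of $a_p(f)$. We show that the algebraic $\mu$-invariant vanishes by a Kolyvagin argument with residual coefficients, carried out over a single layer of the anticyclotomic tower.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
We work with a prime $p\ge5$, a normalized newform $f=\sum a_nq^n$ of even weight $2r$ on $\Gamma_0(N)$ with $N>3$, and an imaginary quadratic field $K\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$ of class number $h_K$. Our standing assumptions are that all prime factors of $Np$ split in $K$, that the discriminant of $K$ is odd or a multiple of $8$, and that $p\nmid h_KN\varphi(N)$.

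Choose embeddings of $\overline\Q$ into $\C$ and $\C_p$. The second singles out one factor of $p\cO_K=\fp\bar\fp$, which we call $\fp$. Let $\cO\subset\C_p$ be the ring of integers of a finite extension of $\Q_p$ containing the $a_n$ and the roots of the Hecke polynomial at $p$. It has a uniformizer $\varpi$ and residue field $k$. We write $K_\infty=\bigcup K_n$ for the anticyclotomic $\Z_p$-extension of $K$, where $[K_n:K]=p^n$. Given a topological generator $\gamma$ of $\Gamma=\Gal(K_\infty/K)$, we put $X=\gamma-1$, $\Lambda=\cO[[\Gamma]]=\cO[[X]]$ and $\Lambda^\ur=\hat\cO^\ur[[X]]$.

Let $T_f$ be a stable $\cO$-lattice in the self-dual twist of Deligne's representation, and let $W_f=T_f\otimes\Q_p/\Z_p$. The Selmer group $\Sel_{(\emptyset,0)}(K_\infty,W_f)$ is relaxed at $\fp$ and strict at $\bar\fp$, and $\cX(f)$ denotes its Pontryagin dual. Conjecturally, the characteristic ideal of $\cX(f)$ is generated by the square of the $p$-adic $L$-function $\fL(f/K)\in\Lambda^\ur$ of Bertolini--Darmon--Prasanna and Brako\v{c}evi\'c \cite{BDP,Bra}. Kobayashi--Ota obtained one divisibility up to a power of $p$, under the following condition.
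\begin{itemize}
\item[(Im)] The image of $G_\Q$ on a stable lattice in Deligne's representation contains every $\sigma\in\GL_2(\Z_p)$ with $\det\sigma\in(\Z_p^\times)^{2r-1}$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~1.5]{KO}}]\label{thm:KO}
If \textup{(Im)} holds, then $\cX(f)$ is $\Lambda$-torsion and
\[
\fL(f/K)^2\in\Char_\Lambda(\cX(f))\,\Lambda^\ur[1/p].
\]
\end{theorem}

For ordinary forms of weight two, the power of $p$ can be removed using Howard's work \cite{How}; see \cite{BCK}. Lei--Zhao \cite[Theorem~A]{LZ} removed it for non-ordinary forms of weight two with $\ord_p(a_p)\ge1/(p+1)$, where $\ord_p(p)=1$. They return to the proof of Theorem~\ref{thm:KO}, make its control theorem uniform along a family of height-one primes, and estimate its error terms by factoring the Perrin-Riou map through Coleman maps. Signed main conjectures at non-ordinary primes are proved in \cite{CW,BLV,BBL} under further hypotheses, which are surveyed in the introduction of \cite{LZ2}. Marannino--Zerman \cite{MZ} have recently obtained a divisibility without signed classes, but over a distribution algebra in which $p$ is invertible.

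In this note we give a short proof of the theorem of Lei--Zhao, with no lower bound on the positive number $\ord_p(a_p)$.

\begin{lthm}\label{thmA}
Under the standing assumptions, suppose that
\begin{enumerate}
\item $f$ has weight two and is non-ordinary at $p$;
\item the image of $G_\Q\to\mathrm{Aut}_\cO(T_f)\simeq\GL_2(\cO)$ contains $\GL_2(\Z_p)$.
\end{enumerate}
Then
\[
\fL(f/K)^2\in\Char_\Lambda(\cX(f))\,\Lambda^\ur.
\]
\end{lthm}

In view of Theorem~\ref{thm:KO}, it suffices to show that $\cX(f)$ has $\mu$-invariant zero. We prove a finiteness statement about $T_f/\varpi$ which does not require (2). It applies equally to congruent forms, so it recovers \cite[Theorem~B]{LZ} as well.

\begin{lthm}\label{thmB}
Suppose that $f$ has weight two and is non-ordinary at $p$. Let $f'$ be a newform of even weight, possibly $f$ itself, that satisfies the standing assumptions and has $T_{f'}/\varpi\simeq T_f/\varpi$. Then $\cX(f')$ is a finitely generated $\cO$-module. If $f'$ also satisfies \textup{(Im)}, then
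\[
\fL(f'/K)^2\in\Char_\Lambda(\cX(f'))\,\Lambda^\ur.
\]
\end{lthm}

\subsection{Strategy of proof}
We use Theorem~\ref{thm:KO}, as \cite{LZ} does, but nothing from its proof. We also use two published facts about $\fL(f/K)$: the formula of Castella--Hsieh for its values at characters of finite order, and Hsieh's theorem that its $\mu$-invariant is zero. Neither is a statement about the size of a Selmer group. In \cite{LZ}, Hsieh's theorem is applied only after the divisibility has been proved. Applying it first allows us to work modulo $\varpi$, over the ring $R=k[\Gal(K_n/K)]=k[X]/(X^{p^n})$ for one large $n$.

Let $y$ be the residual class of the Heegner point over $K_n$, and let $\tau$ be complex conjugation. The argument has three steps.
\begin{itemize}
\item In \S\ref{sec:heegner} we show that $X^{p^n-p^{n-1}}y$ is nonzero at $\fp$. This rests on an elementary estimate for logarithms of local points, proved in Appendix~\ref{app}.
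\item If the $\mu$-invariant were positive, the residual Selmer group over $K_n$ would contain a free module $Rs$. In \S\ref{sec:det} we use Kolyvagin classes attached to single primes to show that $Rs$ would then contain $X^{p^{n-1}+O(1)}\tau y$.
\item Since $s$ is trivial at $\bar\fp$, the class $X^{p^{n-1}+O(1)}y$ would be trivial at $\fp$. This contradicts the first step (\S\ref{sec:proof}).
\end{itemize}

The second step is a form of Kolyvagin's descent, as presented by Gross \cite{Gro} and extended to ring class fields by Bertolini--Darmon \cite{BD}. Its closest precedent is the work of Matar \cite{Mat1,Mat2}, who runs this descent modulo $p$ along the anticyclotomic tower for the classical and the plus and minus Selmer groups of elliptic curves. The input in \cite{Mat1} concerns the global indivisibility of Heegner points, whereas we need indivisibility at $\fp$. The idea of deducing non-triviality of Heegner classes modulo $p$ from the analytic $\mu$-invariant appears in \cite{Bur,HL}. The passage to residual Selmer groups follows Greenberg--Vatsal \cite{GV}.

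\section{Residual representations and Selmer groups}\label{sec:selmer}

From now on $f$ has weight two and $\varpi\mid a_p$. We write $K[m]$ for the ring class field of conductor $m$. As $p\nmid h_K$, the primes $\fp$ and $\bar\fp$ are totally ramified in $K_\infty$, and we use the same letters for the primes above them. The field $K[p^{n+1}]$ contains $K_n$, and the degree $[K[p^{n+1}]:K_n]=(p-1)h_K$ is prime to $p$.

Let $E$ be the Hecke field of $f$ and $J=J_0(N)$. The abelian variety $J\otimes_\Z\cO_E$ is a power of $J$ on which both $\cO_E$ and the Hecke operators act. Let $A$ be its quotient by the abelian subvariety generated by the images of $T_\ell-a_\ell$ for the primes $\ell\nmid N$. The map $\pi:J\to A$ induced by $x\mapsto x\otimes1$ satisfies $\pi T_\ell=a_\ell\pi$. By multiplicity one, $\Lie(A)$ is a line over $E$, and $A$ lies in the isogeny class attached to $f$. (This member of the class is chosen for the sake of Lemma~\ref{lem:omega}.) For $\ell\nmid N$, the Frobenius of $A_{/\F_\ell}$ satisfies the Eichler--Shimura relation
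\begin{equation}\label{eq:ES}
\Fr^2-a_\ell\Fr+\ell=0.
\end{equation}

Put $\cA(F)=A(F)\otimes_{\cO_E}\cO$. Since $\cO$ is flat over $\cO_E$, this extension of scalars commutes with Galois cohomology. The module $\cA(\overline\Q)$ is $\varpi$-divisible, and $M=\cA(\overline\Q)[\varpi]$ is a two-dimensional representation of $G_\Q$ over $k$ with cyclotomic determinant. For a field $F$ of characteristic zero we have the Kummer sequence
\[
0\to\cA(F)/\varpi\to H^1(F,M)\to H^1(F,\cA).
\]
The next lemma shows that $M$ is irreducible, so $M\simeq T_f/\varpi$ for any choice of $T_f$.

\begin{lemma}\label{lem:residual}
\begin{enumerate}
\item[(i)] Let $F_0$ be one of $K$, $K_\fp$, $K_{\bar\fp}$. Then $M$ is an absolutely irreducible representation of $G_{F_0}$, and $H^0(F,M)=0$ for every abelian extension $F/F_0$.
\item[(ii)] Some lift of $\gamma$ to $G_K$ acts trivially on $M$.
\item[(iii)] The restriction map $H^1(K_n,M)\to\Hom(G_{K_n(M)},M)$ is injective.
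\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Fontaine \cite[Theorem~2.6]{Edi}, $M\otimes\bar k$ is an irreducible representation of $G_{\Q_p}$ on which inertia acts by $\psi\oplus\psi^p$, where $\psi$ has order $p^2-1$. Since $p$ splits in $K$, this gives the first claim of (i). The second follows because $H^0(F,M)$ is a subrepresentation on which $G_{F_0}$ acts through an abelian group.

The extension $K(M)/K$ is tamely ramified at $\fp$, so it is linearly disjoint from $K_\infty/K$. This gives (ii). It also shows that $\Gal(K_n(M)/K_n)$ contains the image of inertia, and hence the central element $-1$. Thus $H^1(K_n(M)/K_n,M)=0$, which gives (iii).
\end{proof}

Fix a finite set $\Sigma$ of primes that split in $K$, containing those that divide $Np$. Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$. For $0\le n\le\infty$, define
\[
S_n=\ker\left(H^1(K_\Sigma/K_n,M)\to H^1(K_{n,\bar\fp},M)\right).
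\]
This group is finite when $n<\infty$.

\begin{lemma}\label{lem:control}
If $X^{p^n-1}S_n=0$ for some $n<\infty$, then $S_\infty$ is finite.
\end{lemma}

\begin{proof}
We have $\gamma^{p^n}-1=X^{p^n}$ in $k[[X]]$. By Lemma~\ref{lem:residual}(i), the global and local inflation-restriction sequences identify $S_n$ with $S_\infty[X^{p^n}]$. The hypothesis therefore says that $S_\infty[X^{p^n}]=S_\infty[X^{p^n-1}]$. Every element of $S_\infty$ is killed by a power of $X$, so $S_\infty=S_n$.
\end{proof}

\begin{lemma}\label{lem:c}
There is an integer $c\ge0$ such that, for every $n<\infty$, the classes in $X^cS_n$ are locally trivial at all primes above $\Sigma$ other than $\fp$.
\end{lemma}

\begin{proof}
Primes that split in $K$ are finitely decomposed in $K_\infty$ \cite[Theorem~2]{Bri}. For $v\nmid p$ we have $\dim_kH^1(K_{n,v},M)\le4$, by local duality and the Euler characteristic formula. Hence the direct sum of these groups over the primes $v$ above $\Sigma\setminus\{p\}$ has dimension at most some $c$ independent of $n$. As $X$ acts nilpotently on this sum, $X^c$ kills it.
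\end{proof}

\section{Studying Heegner points at $\fp$}\label{sec:heegner}

In this section we show that the Heegner point over $K_n$ generates most of
\[
B_n=\cA(K_{n,\fp})/\varpi\subset H^1(K_{n,\fp},M).
\]

Let $\mathfrak N$ be the ideal with $\cO_K/\mathfrak N\simeq\Z/N$ used to define $\fL(f/K)$. For $m$ prime to $N$, let $\cO_m=\Z+m\cO_K$, and let $x_m\in X_0(N)(K[m])$ correspond to the isogeny $\C/\cO_m\to\C/(\mathfrak N\cap\cO_m)^{-1}$. Put
\[
P[m]=\pi\left((x_m)-(\infty)\right),\qquad y_n=\Tr_{K[p^{n+1}]/K_n}P[p^{n+1}]\in A(K_n).
\]
The norm relations \cite[\S3.1, Proposition~1]{PR} give
\begin{equation}\label{eq:trace}
\Tr_{K_n/K_{n-1}}y_n=a_py_{n-1}-y_{n-2}\qquad(n\ge2).
\end{equation}

Let $\omega$ be the invariant differential on $A_{/\C_p}$ such that $b^*\omega=b\omega$ for $b\in\cO_E$ and $\pi^*\omega=\omega_f:=f(q)\,dq/q$. Its logarithm extends to an $\cO$-linear map $\log_\omega:\cA(\overline\Q_p)\to\C_p$. For a character $\chi$ of $\Gamma$ of order $p^n>1$ and $Q\in\cA(K_{n,\fp})$, set
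\[
\log_\chi(Q)=\sum_{\sigma\in\Gal(K_{n,\fp}/\Q_p)}\chi(\sigma)\log_\omega(\sigma Q).
\]
The two facts that we need about $\fL(f/K)$ are the following.

\begin{theorem}[Castella--Hsieh, Hsieh]\label{thm:analytic}
\begin{enumerate}
\item[(i)] If $\chi$ has order $p^n>1$, then
\[
\ord_p\fL(f/K)(\chi^{-1})=\ord_p\log_\chi(y_n)-\frac{n+1}2.
\]
\item[(ii)] Some coefficient of the power series $\fL(f/K)$ is a unit.
\end{enumerate}
\end{theorem}

Part (i) comes from the weight two case of \cite[Theorem~4.9]{CH}, which does not assume ordinarity; see also \cite[\S6]{CW}. That theorem expresses $\fL(f/K)(\chi^{-1})$ as the product of $p^{-n-1}\log_\chi(y_n)$, a unit, and a Gauss sum of conductor $p^{n+1}$. The Gauss sum has valuation $(n+1)/2$, as we recall in the appendix. Part (ii) is \cite[Theorem~B]{Hsi}. Since all primes dividing $N$ split in $K$, the only hypothesis to check is that $M|_{G_K}$ is absolutely irreducible, which is Lemma~\ref{lem:residual}(i).

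\begin{lemma}\label{lem:local}
Let $\hat A$ be the formal group of $A$ over $\Z_p$ and $\mathfrak m_n$ the maximal ideal of $K_{n,\fp}$. Then $\cA(K_{n,\fp})=\hat A(\mathfrak m_n)\otimes_{\cO_E}\cO$ and $\dim_kB_n=p^n$. The maps $B_n\to B_{n+1}$ are injective.
\end{lemma}

\begin{proof}
The quotient $A(K_{n,\fp})/\hat A(\mathfrak m_n)=A(\F_p)$ is killed by $1-a_p+p$, by \eqref{eq:ES}. This is a unit in $\cO$, which proves the first claim. The logarithm shows that $\hat A(\mathfrak m_n)$ is finitely generated of rank $p^n$ over each factor of $\cO_E\otimes\Z_p$. Its component at the prime below $\varpi$ is torsion-free by Lemma~\ref{lem:residual}(i), so $\dim_kB_n=p^n$. By the same lemma, $\cA(K_{n+1,\fp})$ has no $\varpi$-torsion. Hence an element $Q$ of this group is fixed by $\Gal(K_{n+1,\fp}/K_{n,\fp})$ whenever $\varpi Q$ is, which proves the injectivity.
\end{proof}

\begin{proposition}\label{prop:heegner}
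Let $\bar y_n$ be the image of $y_n$ in $B_n$. For all sufficiently large $n$,
\[
X^{p^n-p^{n-1}}\bar y_n\ne0\qquad\text{and}\qquad X^{p^{n-1}}B_n\subset k[X]\,\bar y_n.
\]
\end{proposition}

\begin{proof}
Let $\chi$ have order $p^n$. By Theorem~\ref{thm:analytic}(ii) and Weierstrass preparation, the valuation of $\fL(f/K)(\chi^{-1})$ tends to $0$ as $n\to\infty$. Thus, for large $n$, Theorem~\ref{thm:analytic}(i) gives
\[
\ord_p\log_\chi(y_n)<\frac{n+1}2+\ord_p(\varpi).
\]
On the other hand, Proposition~\ref{prop:log} says that $\ord_p\log_\chi(Q)\ge(n+1)/2$ for every $Q\in\cA(K_{n,\fp})$. Hence $\bar y_n\neq0$ for all large $n$.

In characteristic $p$, the trace from $K_n$ to $K_{n-1}$ acts as $(\gamma^{p^{n-1}}-1)^{p-1}=X^{p^n-p^{n-1}}$. Since $\varpi\mid a_p$, relation \eqref{eq:trace} becomes
\[
X^{p^n-p^{n-1}}\bar y_n=-\bar y_{n-2}.
\]
For large $n$ the right-hand side is nonzero in $B_n$, by Lemma~\ref{lem:local}. It follows that $k[X]\bar y_n$ has dimension greater than $p^n-p^{n-1}$. The quotient $B_n/k[X]\bar y_n$ then has dimension less than $p^{n-1}$, so it is killed by $X^{p^{n-1}}$.
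\end{proof}

\section{A determinant relation}\label{sec:det}

Fix $n$ for which Proposition~\ref{prop:heegner} holds. Put
\[
G=\Gal(K_n/K),\qquad R=k[G]=k[X]/(X^{p^n}),\qquad H=G_{K_n(M)},
\]
and let $y\in H^1(K_n,M)$ be the Kummer class of $y_n$. Complex conjugation $\tau\in G_\Q$ normalizes $H$ and acts on $G$ by inversion. We fix a basis of $M$ and write $\rho:G_\Q\to\GL_2(k)$ for the Galois action.

A class $\xi\in H^1(K_n,M)$ restricts to a homomorphism $H\to M$, and we have $(g\xi)(h)=\rho(g)\xi(g^{-1}hg)$ for $g\in G_\Q$. For $h\in H$, we collect the values of the conjugates of $\xi$ in the column vector
\[
\xi[h]=\sum_{\sigma\in G}(\sigma^{-1}\xi)(h)\otimes\sigma\in M\otimes_kR=R^2.
\]
This is $R$-linear in $\xi$ and additive in $h$. If $g\in G_K$ has image $\bar g$ in $G$, then
\begin{equation}\label{eq:equiv}
\xi[ghg^{-1}]=\bar g^{-1}\rho(g)\,\xi[h].
\end{equation}
By Lemma~\ref{lem:residual}(iii), $\xi=0$ if $\xi[h]=0$ for all $h\in H$.

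We first recall Kolyvagin's construction, using the explicit cocycle of McCallum \cite[\S4]{McC}.

\begin{lemma}\label{lem:kolyvagin}
Let $\ell\notin\Sigma$ be a prime that is unramified in $K$. Suppose that a place $w$ of $\overline\Q$ above $\ell$ has a Frobenius element $\phi\in\tau H$. Then there exist a class $\kappa\in H^1(K_n,M)$ and an element $t$ of the inertia group of $w$, generating its quotient of order $p$, such that
\begin{enumerate}
\item[(i)] $\kappa$ is unramified outside $Np\ell$, and its localization at $\fp$ lies in $B_n$;
\item[(ii)] $(\sigma\kappa)(t)=\rho(\phi)\,(\sigma y)(\phi^2)$ for all $\sigma\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime $\ell$ is inert in $K$. Comparing the characteristic polynomials of $\phi$ and $\tau$ on $M$ shows that $\varpi$ divides $a_\ell$ and $\ell+1$. Put $m=p^{n+1}$. Then $\ell\cO_K$ splits completely in $K[m]$, and $K[m\ell]/K[m]$ is cyclic of degree $\ell+1$, totally ramified above $\ell$ and unramified elsewhere. Let $\delta$ generate its Galois group, let $\Tr$ be its trace, and put $D=\sum_{i=1}^\ell i\delta^i$. Then $(\delta-1)D=\ell+1-\Tr$. The Heegner points satisfy
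\[
\Tr P[m\ell]=a_\ell P[m],\qquad \widetilde{P[m\ell]}=\Fr\,\widetilde{P[m]},
\]
where a tilde denotes reduction at any place above $\ell$ (see \cite[Proposition~3.7]{Gro}, and \cite[\S4]{Nek} for general conductors).

Lift each element of $\Gal(K[m]/K_n)$ to $K[m\ell]$, and let $z$ be the sum of the resulting conjugates of $P[m\ell]$. Then $\Tr z=a_\ell y_n$ and $\tilde z=\Fr\,\tilde y_n$. The class of $DP[m\ell]$ in $\cA(K[m\ell])/\varpi$ is fixed by $\delta$, so that of $Dz$ is fixed by $G_{K_n}$. Choose $Q\in\cA(\overline\Q)$ with $\varpi Q=Dz$, and let $\kappa$ be the class of the cocycle
\[
g\longmapsto(g-1)Q-\frac{(g-1)Dz}{\varpi}.
\]
The division takes place in $\cA(K[m\ell])$, which has no $\varpi$-torsion by Lemma~\ref{lem:residual}(i).

Over $K[m\ell]$, the class $\kappa$ becomes the Kummer class of $Dz$. Hence it is unramified outside $Np\ell$. For the same reason, its image in $H^1(K[m]_v,\cA)$, for $v\mid\fp$, is split by an unramified extension. This image is zero because $A$ has good reduction at $p$ \cite[Proposition~I.3.8]{Mil}. Since $[K[m]:K_n]$ is prime to $p$, the image of $\kappa$ in $H^1(K_{n,\fp},\cA)$ is zero too. This proves (i).

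Choose $t$ in the inertia group of $w$ restricting to $\delta$. The point $(t-1)Q$ reduces to zero at $w$, and $\Fr^2-1=a_\ell\Fr-(\ell+1)$ by \eqref{eq:ES}. Therefore
\[
\widetilde{\kappa(t)}=\left(\frac{a_\ell}\varpi-\frac{\ell+1}\varpi\Fr\right)\tilde y_n,
\qquad
\widetilde{y(\phi^2)}=\left(\frac{a_\ell}\varpi\Fr-\frac{\ell+1}\varpi\right)\tilde y_n.
\]
As $\Fr^2\tilde y_n=\tilde y_n$ and reduction is injective on $M$, we get $\kappa(t)=\rho(\phi)y(\phi^2)$. The same computation applies to each $G_K$-conjugate of $(w,\phi,t)$, because $K[m\ell]/K$ is abelian and so the conjugates of $t$ still restrict to $\delta$. This proves (ii).
\end{proof}

\begin{proposition}\label{prop:det}
Let $c$ be as in Lemma~\ref{lem:c}. For all $s\in S_n$ and $\phi\in\tau H$,
\[
X^{p^{n-1}+c}\det\left(s[\phi^2],\,(\tau y)[\phi^2]\right)=0\quad\text{in }R.
\]
\end{proposition}

\begin{proof}
The determinant $M\times M\to\wedge^2M\simeq k\otimes\mu_p$ defines local Tate pairings $\langle\ ,\ \rangle_v$ with values in $k$, compatible with the action of $G$. For two global classes they sum to zero, and unramified classes are orthogonal at the primes outside $\Sigma$.

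Pair a class in $RX^cs$ with a class in $Ry$. By Lemma~\ref{lem:c}, all local terms away from $\fp$ vanish, so the term at $\fp$ vanishes as well. The adjoint of $X$ for $\langle\ ,\ \rangle_\fp$ is $-\gamma^{-1}X$, and $X^{p^{n-1}}B_n\subset R\bar y_n$ by Proposition~\ref{prop:heegner}. Putting $s_1=X^{p^{n-1}+c}s$, we conclude that $Rs_1$ is orthogonal at $\fp$ to all of $B_n$.

The assertion depends only on the image of $\phi$ in a finite quotient of $G_\Q$. By the Chebotarev density theorem, we may assume that $\phi$ is as in Lemma~\ref{lem:kolyvagin}. Take $\ell$, $w$, $\kappa$ and $t$ from that lemma, put $h=\phi^2$, and let $\xi\in Rs_1$. By the previous paragraph and Lemma~\ref{lem:kolyvagin}(i), we have $\langle\xi,\kappa\rangle_v=0$ for all $v\nmid\ell$. The group $G$ permutes the primes of $K_n$ above $\ell$ simply transitively, so
\[
\sum_{\sigma\in G}\langle\sigma\xi,\sigma\kappa\rangle_w=0.
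\]

The local Galois group of $K_n$ at $w$ acts trivially on $M$ and has $h$ as a Frobenius element, and $\sigma\xi$ is unramified at $w$. The formula for the tame symbol gives
\[
\langle\sigma\xi,\sigma\kappa\rangle_w=u\det\left((\sigma\xi)(h),\,(\sigma\kappa)(t)\right),
\]
with $u\in k^\times$ independent of $\sigma$. Since $\phi$ commutes with $h$ and acts on $H^1(K_n,M)$ as $\tau$, Lemma~\ref{lem:kolyvagin}(ii) reads $(\sigma\kappa)(t)=(\tau\sigma y)(h)=(\sigma^{-1}\tau y)(h)$. Hence
\[
\sum_{\sigma\in G}\det\left((\sigma\xi)(h),\,(\sigma^{-1}\tau y)(h)\right)=0.
\]
This sum is the coefficient of $1\in G$ in $\det(\xi[h],(\tau y)[h])$. Letting $\xi$ run over the $G$-conjugates of $s_1$, we see that every coefficient of $\det(s_1[h],(\tau y)[h])$ is zero.
\end{proof}

\section{The proof of Theorem~\ref{thmA}}\label{sec:proof}

We keep the notation of \S\ref{sec:det}. One more lemma is needed, to turn the vanishing of determinants into linear dependence.

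\begin{lemma}\label{lem:linear}
Let $s,s'\in H^1(K_n,M)$ with $X^{p^n-1}s\neq0$, and let $b\ge0$. Suppose that $X^b\det(s[\phi^2],s'[\phi^2])=0$ for all $\phi\in\tau H$. Then $X^{b+2}s'\in Rs$.
\end{lemma}

\begin{proof}
For $h\in H$, let $\Phi(h)\in\Mat_2(R)$ have columns $s[h]$ and $s'[h]$, and put
\[
\Psi(h)=\Phi\left((\tau h)^2\right)=\Phi(\tau h\tau)+\Phi(h).
\]
Both maps are additive in $h$. The quadratic form $X^b\det$ vanishes on the additive group $\Psi(H)$, and hence so does the associated bilinear form. Therefore $X^b\det$ vanishes on the $R$-span of $\Psi(H)$.

Let $g$ be the lift of $\gamma$ given by Lemma~\ref{lem:residual}(ii). Then $\tau g\tau$ is a lift of $\gamma^{-1}$ that acts trivially on $M$, and \eqref{eq:equiv} gives
\[
\gamma\Psi(h)-\Psi(ghg^{-1})=(\gamma-\gamma^{-1})\Phi(h).
\]
As $p$ is odd, $\gamma-\gamma^{-1}$ is a unit multiple of $X$. Thus $X^{b+2}\det$ vanishes on the $R$-span $U$ of $\Phi(H)$.

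By \eqref{eq:equiv}, $U$ is stable under left multiplication by $\rho(G_K)$, which spans $\Mat_2(k)$ by absolute irreducibility. So $U$ is a left ideal of $\Mat_2(R)$, and it contains every matrix formed from a row of one $\Phi(h_0)$ and a row of another $\Phi(h)$. Since $X^{p^n-1}s\ne0$, some $\Phi(h_0)$ has a row $(\alpha,\alpha')$ with $\alpha\in R^\times$. Combining it with each row of $\Phi(h)$, we obtain
\[
X^{b+2}\left(\alpha s'[h]-\alpha's[h]\right)=0\qquad\text{for all }h\in H.
\]
Hence $X^{b+2}(\alpha s'-\alpha's)=0$.
\end{proof}

\begin{proposition}\label{prop:finite}
The group $S_\infty$ is finite.
\end{proposition}

\begin{proof}
Choose $n$ so large that Proposition~\ref{prop:heegner} holds and
\[
d:=p^{n-1}+c+2\le p^n-p^{n-1}.
\]
By Lemma~\ref{lem:control}, it suffices to show that $X^{p^n-1}S_n=0$. Suppose that $s\in S_n$ has $X^{p^n-1}s\ne0$. Proposition~\ref{prop:det} and Lemma~\ref{lem:linear} give $X^d\tau y\in Rs$, so $X^d\tau y$ is trivial at $\bar\fp$. Now $\tau$ interchanges $\fp$ and $\bar\fp$, and it conjugates $X$ to a unit multiple of $X$. Therefore $X^dy$ is trivial at $\fp$. This contradicts Proposition~\ref{prop:heegner}.
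\end{proof}

We can now prove Theorem~\ref{thmB}, which contains Theorem~\ref{thmA} as the case $f'=f$. Take $\Sigma$ to consist of $p$ and the primes dividing the levels of $f$ and $f'$. By definition, $\Sel_{(\emptyset,0)}(K_\infty,W_{f'})$ is contained in the kernel of
\[
H^1(K_\Sigma/K_\infty,W_{f'})\to H^1(K_{\infty,\bar\fp},W_{f'}).
\]
We have $W_{f'}[\varpi]\simeq M$, so $W_{f'}$ has no nonzero invariants over $K_\infty$ or $K_{\infty,\bar\fp}$, by Lemma~\ref{lem:residual}(i). The $\varpi$-torsion of this kernel is therefore $S_\infty$. Proposition~\ref{prop:finite} shows that $\cX(f')/\varpi$ is finite, and $\cX(f')$ is finitely generated over $\cO$ by Nakayama's lemma.

Consequently, $\Char_\Lambda(\cX(f'))$ is generated by a distinguished polynomial $P$, and $\Lambda^\ur/(P)$ is free over $\hat\cO^\ur$. If $f'$ satisfies (Im), Theorem~\ref{thm:KO} says that the image of $\fL(f'/K)^2$ in $\Lambda^\ur/(P)$ is killed by a power of $p$. That image is thus zero, which proves Theorems~\ref{thmA} and~\ref{thmB}.\qed

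\appendix
\section{Integrality of twisted sums of logarithms}\label{app}

We prove the local estimate used in Proposition~\ref{prop:heegner}. For supersingular elliptic curves over the cyclotomic tower, such an estimate can be read off from Kobayashi's generators of the formal group, whose twisted logarithms are Gauss sums \cite[\S8]{Kob}. Related bounds for local resolvents are proved in \cite{BKO}. We need only a lower bound, and this does not require generators.

\begin{lemma}\label{lem:omega}
The differential $\omega$ is integral: it maps $\Lie(A_{/\Z_p})$ into $\cO$.
\end{lemma}

\begin{proof}
The pull-back of $\omega$ to $\Lie(J_{/\Z_p})\otimes\cO_E$ is $x\otimes b\mapsto b\,\omega_f(x)$. It takes values in $\cO$ by the $q$-expansion principle. The quotient map $J\otimes\cO_E\to A$ has connected kernel, $J$ has good reduction at $p$, and $\Z_p$ has ramification index $1<p-1$. By Raynaud's exactness theorem \cite[\S7.5, Theorem~4]{BLR}, the induced map of N\'eron models is smooth. It is therefore surjective on Lie algebras.
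\end{proof}

\begin{proposition}\label{prop:log}
If $\chi$ has order $p^n>1$, then $\ord_p\log_\chi(Q)\ge(n+1)/2$ for every $Q\in\cA(K_{n,\fp})$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $p^{n+1}$-th root of unity. The extension $K_{n,\fp}/\Q_p$ is cyclic and totally ramified of degree $p^n$. By local class field theory it lies in $\Q_p^\ur(\zeta)$, and $\Gal(\Q_p^\ur(\zeta)/\Q_p^\ur)=(\Z/p^{n+1})^\times$ maps onto its Galois group with kernel of order $p-1$. In this way $\chi$ becomes a primitive Dirichlet character modulo $p^{n+1}$.

Put $\fg(\chi)=\sum_u\chi(u)\zeta^u$. The sum $\sum_u\chi(u)\zeta^{ui}$ equals $\chi(i)^{-1}\fg(\chi)$ if $p\nmid i$, and it is zero otherwise. The automorphism $\zeta\mapsto\zeta^{-1}$ of $\Q_p(\zeta)$ sends $\fg(\chi)$ to $p^{n+1}/\fg(\chi)$, so $\ord_p\fg(\chi)=(n+1)/2$.

By Lemma~\ref{lem:local} we may assume that $Q\in\hat A(\mathfrak m_n)$. In coordinates on $\hat A$, write $Q=x(\zeta-1)$, where $x(Z)$ is a tuple of polynomials in $Z\,\Z_p^\ur[Z]$. The conjugate of $Q$ by $u\in(\Z/p^{n+1})^\times$ is then $x(\zeta^u-1)$. The differential of the power series $\log_\omega(x(Z))$ is $x^*\omega$, which is integral by Lemma~\ref{lem:omega}. Hence
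\[
\log_\omega(x(Z))=\sum_{j\ge1}b_j\frac{Z^j}j\qquad\text{with }b_j\in\cO_{\C_p}.
\]
Expanding $(\zeta^u-1)^j$ and using $\frac1j\binom ji=\frac1i\binom{j-1}{i-1}$, we find
\begin{align*}
(p-1)\log_\chi(Q)&=\sum_{j\ge1}\frac{b_j}j\sum_u\chi(u)(\zeta^u-1)^j\\
&=\fg(\chi)\sum_{j\ge1}b_j\sum_{\substack{1\le i\le j\\ p\nmid i}}\frac{(-1)^{j-i}}{i\,\chi(i)}\binom{j-1}{i-1}.
\end{align*}
The series over $j$ converges, and in the last line each of its terms is integral. Thus $\ord_p\log_\chi(Q)\ge\ord_p\fg(\chi)$.
\end{proof}

\end{document}
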